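\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\nm}[2]{\|#1\|_{\underline L^p(#2)}}
\numberwithin{equation}{section}

\begin{document}
\title[The $p$-Laplacian conductivity problem with arbitrary contrast]{Gradient estimates for the $p$-Laplacian conductivity problem with arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider composites in which every phase obeys the power law $J=\sigma|E|^{p-2}E$, for any $p>1$ and in any dimension. We first prove the nonlinear counterpart of the Li--Vogelius theorem: for finite positive conductivities the potential is Lipschitz and piecewise $C^{1,\beta}$, with bounds independent of the distances between the interfaces. We then find how the Lipschitz bound degenerates for two inclusions of conductivity $k$ at distance $\varepsilon$. For $k\ge1$ the field obeys the bound for perfect conductors at distance $\varepsilon+k^{-2/(p-1)}$. For $k\le1$ the effective distance is $\varepsilon+k^2$. The estimates are optimal, jointly in $k$ and $\varepsilon$, for $k\ge1$ in all dimensions and for all $k$ in the plane.
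\end{abstract}
\maketitle

\section{Introduction and main results}

In a composite material, the electric field between two nearby inclusions may be much larger than the applied field. Its size depends on the distance between the inclusions and on the contrast between the phases. We study this dependence when each phase obeys the law $J=\sigma|E|^{p-2}E$, so that the potential is a weak solution of
\begin{equation}\label{eq}
\dv\big(\sigma(x)|Du|^{p-2}Du\big)=0,\qquad p>1,
\end{equation}
in a domain of $\bR^n$, $n\ge2$, with a discontinuous conductivity $\sigma$.

For $p=2$ the theory has two parts. If $\sigma$ stays away from $0$ and $\infty$, the field does not concentrate. This was observed numerically in \cite{BASL}, and proved for touching disks by Bonnetier and Vogelius \cite{BV}, for general inclusions by Li and Vogelius \cite{LV}, and for systems by Li and Nirenberg \cite{LN}. If the inclusions are perfect conductors or insulators, the field may blow up as their distance $\varepsilon$ tends to zero, at the rates found in \cite{AKL,AKLLL,BLY,DLY,DLY2}. For two disks, the transition between the two situations is described in \cite{AKL,AKLLL,DL}. See \cite{DY} for a recent survey.

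For $p\ne2$, work on field concentration has dealt with the two extreme cases. Set
\[
\Theta_{n,p}(\delta)=\begin{cases}
\delta^{-\frac{n-1}{2(p-1)}},&p>\frac{n+1}2,\\
\delta^{-1}\big(\log(2+1/\delta)\big)^{-\frac1{p-1}},&p=\frac{n+1}2,\\
\delta^{-1},&p<\frac{n+1}2.
\end{cases}
\]
Gorb and Novikov \cite{GN} and Ciraolo and Sciammetta \cite{CS} showed that $\Theta_{n,p}(\varepsilon)$ is the optimal rate for perfect conductors; see also \cite{DYZ2,DX}. For insulators, Dong, Yang, and Zhu \cite{DYZ} proved the bound $\varepsilon^{-1/2}$, improved it to $\varepsilon^{-1/2+\beta}$ when $n\ge3$, and found the planar exponent up to an arbitrarily small loss. For finite positive conductivities, Kim \cite{K} obtained Calder\'on--Zygmund estimates when the equation is merely measurable in one variable, starting from a Lipschitz bound for flat laminates. We are not aware of a nonlinear version of the Li--Vogelius theorem, or of estimates connecting finite and extreme contrast. This paper provides both.

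We write $x=(x',x_n)$ and $B_r=B_r(0)$. The first result is stated in the local model of \cite{LV}. The interfaces are allowed to touch.

\begin{theorem}\label{thm:LV}
Let $\mu\in(0,1]$ and $\Lambda\ge1$. Let $f_1\le\dots\le f_m$ be functions on $\{|x'|<1\}$ with $\|f_j\|_{C^{1,\mu}}\le\Lambda$. Put $f_0=-\infty$, $f_{m+1}=\infty$, and $\mathcal L_j=\{x\in B_1:f_j(x')<x_n<f_{j+1}(x')\}$. Suppose that $\sigma\ge1/\Lambda$ and $\|\sigma\|_{C^\mu(\mathcal L_j)}\le\Lambda$ for all $j$. Then every solution $u\in W^{1,p}(B_1)$ of \eqref{eq} satisfies
\[
\|Du\|_{L^\infty(B_{1/2})}+\max_j\,[Du]_{C^\beta(\mathcal L_j\cap B_{1/2})}\le C\|Du\|_{L^p(B_1)},
\]
where $\beta>0$ and $C$ depend only on $n,p,\mu,\Lambda$, and $m$.
\end{theorem}

Next let $\cD_1,\cD_2$ be disjoint open subsets of a bounded domain $\Omega$, let $\widetilde\Omega=\Omega\setminus\overline{\cD_1\cup\cD_2}$, and let
\[
\sigma=k\ \text{ in }\cD_1\cup\cD_2,\qquad\sigma=1\ \text{ in }\widetilde\Omega,\qquad0<k<\infty.
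\]
We assume that $B_1\cup\cD_1\cup\cD_2$ lies in $\Omega$ at distance at least $c_0>0$ from $\partial\Omega$. Inside $B_1$, the set $\cD_1$ is the region above $\Gamma_+$ and $\cD_2$ is the region below $\Gamma_-$, where
\[
\Gamma_+=\{x_n=g_1(x'):=\varepsilon/2+h_1(x')\},\qquad\Gamma_-=\{x_n=g_2(x'):=-\varepsilon/2+h_2(x')\}.
\]
Here $\varepsilon\in(0,1)$ and, as in \cite{DYZ}, for some $c_1,c_2>0$,
\[
h_i(0')=0,\quad Dh_i(0')=0,\quad h_1-h_2\ge c_1|x'|^2,\quad\|h_i\|_{C^{1,1}}\le c_2.
\]
The contrast enters all our estimates through
\[
\tau=\min\{k,\,k^{-1/(p-1)}\},\qquad R(x)=(\varepsilon+\tau^2+|x|^2)^{1/2}.
\]
On an interface, $Du$ stands for either one-sided limit. The basic local estimate is the following.

\begin{theorem}\label{thm:local}
Let $u\in W^{1,p}(B_1)$ solve \eqref{eq}, let $x\in B_{1/2}$, and let $R=R(x)$. Then
\[
|Du(x)|\le CR^{-1}\osc_{B_{R/8}(x)}u\quad\text{if }k\le1,\qquad
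|Du(x)|\le CR^{-2}\osc_{B_{R/8}(x)}u\quad\text{if }k\ge1,
\]
where $C$ depends only on $n,p,c_1$, and $c_2$.
\end{theorem}

In the next two theorems, $u$ solves \eqref{eq} in $\Omega$ with $\osc_\Omega u\le1$. The constants depend only on $n,p,c_0,c_1,c_2$, and $\Omega$. In particular, they are independent of $k$ and $\varepsilon$.

\begin{theorem}\label{thm:cond}
If $k\ge1$, then
\[
|Du(x)|\le C\,\Theta_{n,p}\big(\varepsilon+k^{-2/(p-1)}+|x|^2\big)\quad\text{for }x\in B_{1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:ins}
Let $k\le1$, $x\in B_{1/2}$, and $\delta=\varepsilon+k^2+|x|^2$.

\noindent{\rm(i)} If $n=2$, $\Omega$ is simply connected, and $x\in\widetilde\Omega$, then, with $p'=p/(p-1)$,
\[
|Du(x)|\le C\,\Theta_{2,p'}(\delta)^{\frac1{p-1}}=C\begin{cases}
\delta^{-1/2},&p<3,\\
\delta^{-1/2}/\log(2+1/\delta),&p=3,\\
\delta^{-1/(p-1)},&p>3.\end{cases}
\]
{\rm(ii)} If $n\ge3$, then $|Du(x)|\le C\delta^{-1/2+\beta}$ for some $\beta>0$.
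\end{theorem}

Theorems \ref{thm:cond} and \ref{thm:ins}(i) are optimal in both parameters, including the logarithms.

\begin{theorem}\label{thm:sharp}
Let $\Omega=B_5$ and let $\cD_1,\cD_2$ be the unit balls centered at $\pm(1+\varepsilon/2)e_n$. There are $c,K>0$, depending only on $n$ and $p$, such that the following holds whenever $\delta:=\varepsilon+\tau^2\le c$.

\noindent{\rm(i)} If $k\ge1$, the solution of \eqref{eq} with $u=x_n$ on $\partial\Omega$ satisfies
\[
\|Du\|_{L^\infty(\widetilde\Omega\cap B_{K\sqrt\delta})}\ge c\,\Theta_{n,p}(\delta).
\]
{\rm(ii)} If $k\le1$ and $n=2$, there is a solution with $\osc_\Omega u\le1$ for which this norm is at least $c\,\Theta_{2,p'}(\delta)^{1/(p-1)}$.
\end{theorem}

\begin{remark}
For instance, as two conducting balls in $\bR^3$ come into contact, the largest field is of order $k^{2/(p-1)}$, $k^2/\log k$, or $k^{2/(p-1)^2}$ for large $k$, according as $p<2$, $p=2$, or $p>2$. For $k\le1$, Theorems \ref{thm:local} and \ref{thm:ins}(ii) extend \cite[Theorems 1.1 and 1.2]{DYZ} to positive conductivities. We do not determine the best exponent in Theorem \ref{thm:ins}(ii).
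\end{remark}

Section \ref{sec:pre} collects known estimates and an iteration lemma. In Section \ref{sec:lam} we show that, in a laminate, the tangential field and the normal current are H\"older continuous, and we deduce Theorem \ref{thm:LV}. Section \ref{sec:one} gives a $C^{1,\beta}$ estimate at one interface that is uniform in the contrast. The difficulty there is that the equation may degenerate on one side only, so the two sides have to be normalized separately. Theorem \ref{thm:local} is proved in Section \ref{sec:neck}. The point is that a layer of thickness $h$ is negligible at scales much larger than $h/\tau$. Section \ref{sec:rates} contains the proofs of Theorems \ref{thm:cond} and \ref{thm:ins}, and Section \ref{sec:ex} that of Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:pre}

We write $A(\xi)=|\xi|^{p-2}\xi$, $D'=D_{x'}$, $\nm fE=(\fint_E|f|^p)^{1/p}$, and $B_r^\pm=B_r\cap\{\pm x_n>0\}$. The flat part of $\partial B_r^+$ is denoted by $\Sigma$. The letters $\beta,\theta$ denote small positive exponents which, like $C$, may change from line to line. Recall that
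\[
(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\asymp|A(\xi)-A(\zeta)||\xi-\zeta|\asymp(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2.
\]
Put $\theta_0=1/\max\{2,p\}$. By H\"older's inequality, for any measure $\mathfrak m$ and any $F,G$ of norm at most $K$ in $L^p(\mathfrak m)$,
\begin{equation}\label{mono}
\|F-G\|_{L^p(\mathfrak m)}\le C(p,K)\Big(\int(A(F)-A(G))\cdot(F-G)\,d\mathfrak m\Big)^{\theta_0}.
\end{equation}

Besides the De Giorgi--Nash--Moser theory, we use the following known facts.

\smallskip\noindent(K1) If $v$ is $p$-harmonic in $B_1$, then $\|Dv\|_{C^\beta(B_{1/2})}\le C\|Dv\|_{L^p(B_1)}$, and $\inf_q\nm{Dv-q}{B_\rho}\le C\rho^\beta\inf_q\nm{Dv-q}{B_1}$ for $\rho\le1$. If $\sigma$ is smooth and positive, solutions of \eqref{eq} are $C^1$, and smooth where $Du\ne0$. See \cite{DiB} and \cite[Lemma 2.1]{DYZ}.

\smallskip\noindent(K2) Let $v$ be $p$-harmonic in $B_1^+$ with $\|Dv\|_{L^p}\le K$. Suppose that on $\Sigma$ either $v=g$ with $\|Dg\|_{C^\gamma}\le K$, or $A_n(Dv)=g$ weakly with $\|g\|_{C^\gamma}\le K$. Then $\|Dv\|_{C^\beta(B^+_{1/2})}\le C$, where $\beta,C$ depend on $n,p,\gamma,K$. This is the local form of \cite[Theorems 1 and 2]{L}.

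\smallskip\noindent(K3) If $a_0(x_n)$ is a bounded, measurable, uniformly elliptic matrix and $\dv(a_0Dv)=0$ in $B_1$, then $(D'v,(a_0Dv)_n)$ has $C^{0,1}(B_{1/2})$ norm at most $C\|Dv\|_{L^2(B_1)}$. See \cite{CKV,LN}.

\smallskip\noindent(K4) If $\Lambda^{-1}\le\sigma\le\Lambda$, solutions of \eqref{eq} satisfy $\|Du\|_{L^{p(1+\theta)}(B_{1/2})}\le C\|Du\|_{L^p(B_1)}$. The same holds with $p=2$ for linear uniformly elliptic equations. See \cite[Chapter 6]{G}.

\smallskip\noindent(K5) If a locally bounded $F\ge0$ satisfies $F(x)\le\frac12\sup_{B_r(x)}F+C\fint_{B_r(x)}F$ for all balls, then $\sup_{B_r(x)}F\le C'\fint_{B_{2r}(x)}F$. This follows from \cite[Lemma 6.1]{G}.

\smallskip
The next lemma is a Campanato iteration over a range of scales. Arguments of this kind are familiar from quantitative homogenization \cite{AS}.

\begin{lemma}\label{lem:iter}
Let $0\le r_0\le r_1$, $Q\in L^p(B_{r_1};\bR^N)$, $E(r)=\nm Q{B_r}$, and $\omega(r)=r/r_1+r_0/r$. Let $K\ge1$ and $\beta\in(0,1)$. Suppose that for each positive $r\in[r_0,r_1]$ there is $Q_r$ with
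\[
r^\beta[Q_r]_{C^\beta(B_{r/K})}\le KE(r),\qquad\nm{Q-Q_r}{B_{r/K}}\le K\omega(r)^\beta E(r).
\]
Then, for all such $r$,
\[
E(r)\le CE(r_1),\qquad\phi(r):=\inf_q\nm{Q-q}{B_r}\le C\omega(r)^\theta E(r_1),
\]
where $C,\theta$ depend only on $n,p,\beta,K$.
\end{lemma}

\begin{proof}
Let $r_1=1$, $E^*(\rho)=\sup_{\rho\le r\le1}E(r)$, and $a=\beta/(2\beta+n)$. If $\omega=\omega(\rho)$ is small, then $r=\rho\omega^{-a}$ lies in $[K\rho,1]$ and $\omega(r)\le\omega^{1-a}$. Comparison with $Q_r(0)$ gives
\[
\phi(\rho)\le C\big(\omega^{a\beta}+\omega^{(1-a)\beta-an/p}\big)E(r)\le C\omega^{a\beta}E^*(\rho).
\]
The last bound is trivial if $\omega$ is not small. For $\rho/2\le\rho'\le\rho$ we have $E(\rho')\le E(\rho)+C\phi(\rho)$. Hence $E^*(\rho/2)\le(1+C\omega(\rho)^{a\beta})E^*(\rho)$. Both claims follow, because $\sum_{r_0\le2^{-j}\le1}\omega(2^{-j})^{a\beta}\le C$.
\end{proof}

\section{Laminates and finite contrast}\label{sec:lam}

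\subsection{Flat laminates}
In this subsection $\sigma=\sigma(x_n)$, $\Lambda^{-1}\le\sigma\le\Lambda$, $u$ solves \eqref{eq} in $B_1$, and constants depend on $n,p,\Lambda$.

Since $\partial A_n/\partial\xi_n\asymp|\xi|^{p-2}$, the map $\Pi(\xi)=(\xi',A_n(\xi))$ is a homeomorphism of $\bR^n$ and a diffeomorphism of $\bR^n\setminus\{0\}$. For $s>0$ put $T_s\xi=\Pi^{-1}(\xi',sA_n(\xi))$. This map is homogeneous of degree one, is smooth in $(s,\xi)$ for $\xi\ne0$, and has inverse $T_{1/s}$. So it is uniformly bi-Lipschitz for $s\in[\Lambda^{-1},\Lambda]$. Define
\[
Q=T_\sigma Du,\qquad\text{so that}\qquad\Pi(Q)=(D'u,\sigma A_n(Du)),\quad|Q|\asymp|Du|.
\]
For each $q\in\bR^n$ there is a solution $\ell_q$ with $Q\equiv q$, given by $D\ell_q=T_{1/\sigma(x_n)}q$.

\begin{lemma}\label{lem:eps1}
For each $K$ there are $\eta_0,C>0$ with the following property. If $q\ne0$, $|Q|\le K|q|$, and $\fint_{B_1}|Q-q|^2\le\eta^2|q|^2$ with $\eta\le\eta_0$, then there is $q_*$ such that
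\[
|q_*-q|\le C\eta|q|,\qquad\fint_{B_\rho}|Q-q_*|^2\le C\rho\,\eta^2|q|^2\quad\text{for }\rho\le1.
\]
\end{lemma}

\begin{proof}
We first do one step, assuming $1/2\le|q|\le2$, $|Q|\le K$, and $\fint_{B_1}|Q-q|^2\le\eta^2$. The function $w=u-\ell_q$ satisfies $|Dw|\asymp|Q-q|$ and $\dv(aDw)=0$, where
\[
a=\sigma\int_0^1DA(D\ell_q+tDw)\,dt
\]
is uniformly elliptic. With $a_0(x_n)=\sigma DA(D\ell_q)$ we have $|(a-a_0)Dw|\le C|Dw|^2$. As $Dw$ is bounded, (K4) gives $\|(a-a_0)Dw\|_{L^2(B_{1/2})}\le C\eta^{1+\theta}$. Let $v$ solve $\dv(a_0Dv)=0$ in $B_{1/2}$ with boundary values $w$. Then $\|Dw-Dv\|_{L^2}\le C\eta^{1+\theta}$.

Now $\Pi(Q)-\Pi(q)=(D'w,(aDw)_n)$. By (K3) there is $q_1$ with $|q_1-q|\le C\eta$ such that, for $\rho\le1/4$,
\[
\fint_{B_\rho}|Q-q_1|^2\le C\fint_{B_\rho}|\Pi(Q)-\Pi(q_1)|^2\le C(\rho^2+\rho^{-n}\eta^{2\theta})\eta^2.
\]
Choose $\rho$ and then $\eta_0$ so that this is at most $\rho\eta^2$. To prove the lemma, normalize $|q|=1$ and iterate. The increments of $q$ are summable, with sum at most $C\eta\le1/2$.
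\end{proof}

\begin{lemma}\label{lem:tang}
For each $\eta>0$ there is $\delta>0$ such that, if $|Q|\le1$ and $\fint_{B_1}|D'u-b|\le\delta$ for some $b\in\bR^{n-1}$, then $\fint_{B_{1/8}}|Q-q|^2\le\eta^2$ for some $q$.
\end{lemma}

\begin{proof}
For $|y'|\le1/4$, the function $\tilde u=u(x'+y',x_n)-b\cdot y'$ is a solution, and $\|\tilde u-u\|_{L^1(B_{1/2})}\le C\delta$. Test both equations with a cutoff times $\tilde u-u$. By \eqref{mono}, $\|D\tilde u-Du\|_{L^p(B_{1/4})}\le C\delta^{\theta_0}$.

Let $J=\sigma A(Du)$ and $\bar J(x_n)=\int\chi(x')J\,dx'$, where $\chi$ is a smooth probability density supported in $\{|x'|<1/8\}$. Then $J-\bar J$ has $L^1$ norm at most $C\delta^\theta$ on $\{|x'|,|x_n|<1/8\}$. Since $\dv J=0$,
\[
\frac d{dx_n}\bar J_n=\sum_{i<n}\int D_i\chi\,(J_i-\bar J_i)\,dx'.
\]
Thus $\bar J_n$ is within $C\delta^\theta$ of a constant. So $\Pi(Q)=(D'u,J_n)$ is within $C\delta^\theta$ of a constant in $L^1(B_{1/8})$. Finally, $\Pi^{-1}$ is uniformly continuous on bounded sets.
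\end{proof}

The proof of the next result follows the classical alternative between degenerate and nondegenerate scales \cite{DiB}. Only tangential derivatives satisfy a useful equation here, and the two lemmas above make up for the normal one.

\begin{proposition}\label{prop:lam}
We have $\|Q\|_{C^\beta(B_{1/2})}\le C\|Du\|_{L^p(B_1)}$.
\end{proposition}

\begin{proof}
If we mollify $\sigma$ and keep the boundary values, the gradients converge in $L^p$ by \eqref{mono}. So we may assume that $\sigma$ is smooth and $Q$ is continuous. Suppose that $|Q|\le1$ in $B_1$. For $e\in\{\pm e_1,\dots,\pm e_{n-1}\}$ we have $\dv(\sigma DA(Du)DD_eu)=0$ where $Du\ne0$. Hence, for $\delta>0$,
\[
z_e=(D_eu-\delta)_+
\]
is a subsolution of a linear equation whose ellipticity constants depend only on $n,p,\Lambda,\delta$.

\emph{Step 1: The Lipschitz bound.} We claim that $|Q(0)|\le1/2$ if $\fint_{B_1}|Q|$ is small enough. Fix a small $\eta$, and then a small $\delta$. If $\fint_{B_1}|Q|$ is small, the local maximum principle gives $z_e\le\delta$ in $B_{1/2}$ for all $e$. By Lemma \ref{lem:tang}, for every $r\le1/16$ there is $q$ with $\fint_{B_r}|Q-q|^2\le\eta^2$. If $|Q(0)|>1/2$, we can choose $r\le1/16$ with $\fint_{B_r}|Q|^2=1/16$. Then $\big||q|-1/4\big|\le\eta$, and Lemma \ref{lem:eps1} with $K=8$ gives $|Q(0)|\le1/4+C\eta<1/2$. This proves the claim.

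By scaling, the claim shows that $|Q|$ satisfies the hypothesis of (K5) for every solution. Therefore
\begin{equation}\label{lip}
\sup_{B_{r/2}(x)}|Q|\le C_1\fint_{B_r(x)}|Q|.
\end{equation}

\emph{Step 2: A flat scale.} Again let $|Q|\le1$. We show that for each $\eta$ there is $r_\eta>0$ such that $\fint_{B_r}|Q-q|^2\le\eta^2$ for some $q$ and some $r\in[r_\eta,1]$. Let $M_j^e=\sup_{B_{4^{-j}}}z_e$. Given $\gamma>0$, there is $j\le C/\gamma$ with $M^e_j-M^e_{j+1}\le\gamma$ for all $e$. On $B=B_{4^{-j-1}}$, the weak Harnack inequality gives $\fint_B(M^e_j-z_e)\le C_\delta\gamma\le\delta^2$ if $\gamma$ is small.

Fix $i<n$. If $M_j^{e}\le\delta$ for both $e=\pm e_i$, then $|D_iu|\le2\delta$ in $B$. If $M_j^e>\delta$ for one of them, then $|D_eu-M^e_j|\le\delta$ outside a subset of $B$ of density at most $\delta$. In both cases $D_iu$ is within $C\delta$ of a constant in mean. Now Lemma \ref{lem:tang} applies in $B$.

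\emph{Step 3: The alternative.} Take $K=4C_1$ in Lemma \ref{lem:eps1}, and $\eta=\min\{1,\eta_0\}/K$ in Step 2. If $|q|\le1/K$, then \eqref{lip} gives $|Q|\le1/2$ in $B_{r_\eta/2}$, and we rescale and repeat. Otherwise Lemma \ref{lem:eps1} applies in $B_r$ and controls all smaller scales. Either way, $\inf_q\fint_{B_\rho}|Q-q|^2\le C\rho^{2\beta}$ for all $\rho\le1$. This holds around every point, so \eqref{lip} and Campanato's theorem complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LV}}
We approximate by laminates, as in \cite{LV,LN}, and work with a field that is continuous across the interfaces; compare \cite{KS} for the linear case.

Let $\mu'=\mu/(1+\mu)$. For $i<j$, Taylor's formula and $f_j-f_i\ge0$ give $|Df_j-Df_i|\le C(f_j-f_i)^{\mu'}$ when $|x'|\le7/8$. Thus $Df_j(x')$ defines a $C^{\mu'}$ function on the union of the graphs over this set. Extend it to $b\in C^{\mu'}(\bR^n;\bR^{n-1})$ and put $\nu=(-b,1)/\sqrt{1+|b|^2}$. Let $T_{s,\nu}$ be defined as $T_s$ with $\nu$ in place of $e_n$, and set
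\[
Q(x)=T_{\sigma(x),\nu(x)}Du(x).
\]

Let $x_0\in B_{3/4}$, $r\le1/8$, and $E=\nm Q{B_r(x_0)}$. Inside $B_r(x_0)$, each graph lies in a slab of width $Cr^{1+\mu'}$ orthogonal to $\nu(x_0)$. These slabs cut the ball into convex slices, each contained in one $\mathcal L_j$. Hence there is $\bar\sigma=\bar\sigma(x\cdot\nu(x_0))$ with values in $[\Lambda^{-1},\Lambda]$ and $\fint_{B_r(x_0)}|\sigma-\bar\sigma|\le Cr^{\mu'}$.

Let $v$ solve $\dv(\bar\sigma A(Dv))=0$ in $B=B_{r/2}(x_0)$ with boundary values $u$. Then $\nm{Dv}B\le CE$, and by (K4),
\[
\fint_B\bar\sigma(A(Du)-A(Dv))\cdot D(u-v)=\fint_B(\bar\sigma-\sigma)A(Du)\cdot D(u-v)\le Cr^\theta E^p.
\]
The field $Q_r=T_{\bar\sigma,\nu(x_0)}Dv$ satisfies
\[
|Q-Q_r|\le C|Du-Dv|+C(|\sigma-\bar\sigma|+r^{\mu'})|Du|.
\]
So $\nm{Q-Q_r}B\le Cr^\theta E$ by \eqref{mono} and (K4). By Proposition \ref{prop:lam}, Lemma \ref{lem:iter} applies at $x_0$ with $r_0=0$. Hence $\|Q\|_{C^\beta(B_{1/2})}\le C\|Du\|_{L^p(B_1)}$. The theorem follows, since $Du=T_{1/\sigma,\nu}Q$.\qed

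\section{One interface with arbitrary contrast}\label{sec:one}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:one}
Let $\|Df\|_{C^{0,1}}\le K$, and let $\sigma$ equal one positive constant above the graph $x_n=f(x')$ and another below it. If $u$ solves \eqref{eq} in $B_1$, then on each side of the graph the $C^\beta$ norm of $Du$ in $B_{1/2}$ is at most $C\|Du\|_{L^p(B_{3/4})}$, and $\|Du\|_{L^p(B_{3/4})}\le C\osc_{B_1}u$. Here $\beta$ and $C$ depend only on $n,p,K$.
\end{proposition}

Consider first the flat case, with $\sigma=1$ in $B_1^+$ and $\sigma=k\le1$ in $B_1^-$. For $a,b>0$, the functions $U=u/a$ and $V=u(x',-x_n)/b$ on $B_1^+$ satisfy
\begin{equation}\label{P}
\left\{\begin{aligned}
&V-sU\ \text{ is constant on }\Sigma,\\
&\textstyle\int A(DV)\cdot D\phi=0&&\text{if }\phi=0\text{ on }\partial B_1^+,\\
&\textstyle\int(A(DU)+tA(DV))\cdot D\phi=0&&\text{if }\phi=0\text{ on }\partial B_1^+\setminus\Sigma,
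\end{aligned}\right.
\end{equation}
where $s=a/b$ and $t=k(b/a)^{p-1}$. We will keep $s,t\le1$. Since $s^{p-1}t=k$, we have $\min\{s,t\}\le k^{1/p}$. Thus for small $k$ one of the two couplings is weak. We say that \eqref{P} holds \emph{up to $\delta$} if the first line holds and the two integrals are bounded in absolute value by $\delta\|D\phi\|_{L^p}$.

\subsection{Decoupling}

\begin{lemma}\label{lem:DN}
Let $\|Dw\|_{L^p(B_1^+)}\le K$ and $\delta\le K$. Assume one of the following.

\noindent{\rm(N)} $|\int A(Dw)\cdot D\phi-\int_\Sigma g\phi|\le\delta\|D\phi\|_{L^p}$ whenever $\phi=0$ on $\partial B_1^+\setminus\Sigma$, where $\|g\|_{C^\gamma}\le K$.

\noindent{\rm(D)} $|\int A(Dw)\cdot D\phi|\le\delta\|D\phi\|_{L^p}$ whenever $\phi=0$ on $\partial B_1^+$, and $w=g+z$ on $\Sigma$, where $\|Dg\|_{C^\gamma(B_1^+)}\le K$ and $\|Dz\|_{L^p(B_1^+)}\le\delta$.

Then there is a $p$-harmonic $v$ with $\|Dv\|_{C^\beta(B_{1/2}^+)}\le C$ and $\|Dw-Dv\|_{L^p(B_1^+)}\le C\delta^{\theta_0}$. On $\Sigma$ it satisfies $A_n(Dv)=-g$ in case {\rm(N)}, and $v=g$ in case {\rm(D)}.
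\end{lemma}

\begin{proof}
In case (N), solve the conormal problem with $v=w$ on $\partial B_1^+\setminus\Sigma$, and use $\phi=w-v$. In case (D), solve the Dirichlet problem with data $w-z$, and use $\phi=w-z-v$. In both cases $\|Dv\|_{L^p}\le C$ and $\int(A(Dw)-A(Dv))\cdot D(w-v)\le C\delta$. Apply \eqref{mono} and (K2).
\end{proof}

\begin{lemma}\label{lem:dec}
Suppose that \eqref{P} holds up to $\delta\le1$, with $s,t\le1$, and that $\nm{DU}{B_1^+},\nm{DV}{B_1^+}\le1$. Put $\lambda=\min\{s,t\}$. Then there are $v_1,v_2$ with $\|Dv_i\|_{C^\beta(B^+_{1/4})}\le C$ and
\[
\|DU-Dv_1\|_{L^p(B_{1/4}^+)}+\|DV-Dv_2\|_{L^p(B_{1/4}^+)}\le C(\lambda+\delta)^\theta.
\]
Moreover, $\xi=Dv_1(0)$ and $\zeta=Dv_2(0)$ satisfy
\begin{equation}\label{rel}
s|\xi|\le|\zeta|+C\lambda^\theta,\qquad t^{1/(p-1)}|\zeta|\le|\xi|+C\lambda^\theta.
\end{equation}
\end{lemma}

\begin{proof}
If $t\le s$, apply (N) to $U$ with $g=0$ to get $v_1$. Then apply (D) to $V$ in $B^+_{1/2}$, with $g=sv_1+\text{const}$ and $z=s(U-v_1)$, to get $v_2$. Here $\xi_n=0$ and $\zeta'=s\xi'$, which gives \eqref{rel}.

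If $s<t$, apply (D) to $V$ with $g$ constant and $z=sU$ to get $v_2$. Then $A(DV)-A(Dv_2)$ has $L^{p'}$ norm at most $C(\lambda+\delta)^\theta$. So $U$ satisfies (N) in $B_{1/2}^+$ with $g=tA_n(Dv_2)$, and we get $v_1$. Here $\zeta'=0$ and $A_n(\xi)=-tA_n(\zeta)$, which again gives \eqref{rel}.
\end{proof}

\subsection{The nondegenerate case}
Let $\Psi(z)=(1+|z|)^{p-2}|z|^2$ and
\[
X(r;\xi,\zeta)=\fint_{B_r^+}\Psi(DU-\xi)+\Psi(DV-\zeta).
\]

\begin{lemma}\label{lem:eps2}
For each $K\ge1$ there are $\eta_0,\rho\in(0,1/4)$ and $C$ with the following property. Let \eqref{P} hold with $s,t\le1$ and $\min\{s,t\}\le\eta_0$. If $|\xi|,|\zeta|\in[1/K,K]$ and $X(1;\xi,\zeta)=\eta^2\le\eta_0^2$, then $X(\rho;\hat\xi,\hat\zeta)\le\rho\eta^2$ for some $(\hat\xi,\hat\zeta)$ within $C\eta$ of $(\xi,\zeta)$.
\end{lemma}

\begin{proof}
We use the blow-up method of \cite{E}. Call $(\xi,\zeta)$ \emph{compatible} if $\zeta'=s\xi'$ and $A_n(\xi)+tA_n(\zeta)=0$. If these relations hold up to a small error $e$, there is a compatible pair at distance $O(e)$: replace $\zeta'$ by $s\xi'$, and then solve for $\xi_n$. For the given pair the error is $O(\eta)$, by the trace inequality and by \eqref{P} with a fixed test function. So we may assume that the pair is compatible and $X(1;\xi,\zeta)\le C\eta^2$.

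\emph{Step 1: A Caccioppoli inequality.} For any compatible pair with lengths in $[1/(2K),2K]$, let $w_1=U-\xi\cdot x-d_1$ and $w_2=V-\zeta\cdot x-d_2$, with constants such that $w_2=sw_1$ on $\Sigma$. We claim that
\begin{equation}\label{cacc}
X(r;\xi,\zeta)\le CZ,\qquad Z:=\fint_{B^+_{2r}}\Psi(w_1/r)+\Psi(w_2/r).
\end{equation}
By compatibility, the two identities in \eqref{P} hold for $F_1=A(DU)-A(\xi)$ and $F_2=A(DV)-A(\zeta)$. Also $F_i\cdot Dw_i\asymp|F_i||Dw_i|\asymp\Psi(Dw_i)$. Let $\chi$ be a cutoff between $B_r$ and $B_{2r}$, let $N=\max\{2,p\}$, and put
\[
I_i=\fint_{B_{2r}^+}\chi^N\Psi(Dw_i),\qquad Y=\fint_{B_{2r}^+}\chi^N|F_2||Dw_1|.
\]
Use $\chi^Nw_1$ in the third line of \eqref{P} and $\chi^N(w_2-sw_1)$ in the second. By Young's inequality, for every $\gamma>0$,
\[
I_1\le CtY+\gamma(I_1+I_2)+C_\gamma Z,\qquad I_2\le CsY+\gamma(I_1+I_2)+C_\gamma Z.
\]
Young's inequality also gives $Y\le\gamma'I_1+C_{\gamma'}I_2$ and $Y\le\gamma'I_2+C_{\gamma'}I_1$ for every $\gamma'>0$. If $t$ is small, the second estimate yields $I_2\le C(I_1+Z)$, and the first then yields $I_1\le CZ$. The case of small $s$ is symmetric. This proves \eqref{cacc}.

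\emph{Step 2: Blow-up.} Fix $\rho$ and suppose that the lemma fails along a sequence with $\eta\to0$ and $\min\{s,t\}\to0$. Choose $w_1$ with mean zero. The functions $w_i/\eta$ are bounded in $W^{1,\min\{2,p\}}(B_1^+)$. Along a subsequence they converge weakly and a.e.\ to $W_i$, and $(s,t,\xi,\zeta)\to(\bar s,\bar t,\bar\xi,\bar\zeta)$ with $\bar s\bar t=0$. Since $|F_1-DA(\xi)Dw_1|\le C\Psi(Dw_1)$, and likewise for $F_2$, the limits solve the linear version of \eqref{P} with constant matrices $DA(\bar\xi)$ and $DA(\bar\zeta)$.

If $\bar t=0$, then $W_1$ has zero conormal data and $W_2$ has Dirichlet data $\bar sW_1$. If $\bar s=0$, then $W_2$ has zero Dirichlet data and supplies the conormal data of $W_1$. In both cases $\|W_i\|_{C^2(B^+_{1/2})}\le C$, with $C$ independent of $\rho$. By the linearized interface conditions, there are compatible pairs
\[
(\hat\xi,\hat\zeta)=(\xi,\zeta)+\eta\,(DW_1(0),DW_2(0))+o(\eta).
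\]
By the inequalities of Poincar\'e and Young, $\eta^{-2}\Psi(w_i)$ is bounded in $W^{1,1}$, hence uniformly integrable. We can therefore pass to the limit in \eqref{cacc} for $(\hat\xi,\hat\zeta)$:
\[
\limsup\eta^{-2}X(\rho;\hat\xi,\hat\zeta)\le C\rho^{-2}\sum_i\fint_{B^+_{2\rho}}|W_i-W_i(0)-DW_i(0)\cdot x|^2\le C\rho^2.
\]
This is a contradiction if $C\rho<1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}
We may assume that the conductivities are $1$ above the graph and $k\le1$ below it.

\emph{Step 1: A flat interface.} By Proposition \ref{prop:lam}, we may assume that $k\le k_0(n,p)$. Center and scale at an interface point so that $\nm{Du}{B_1^\pm}\le1$. Put $\kappa=k^{1/(p-1)}$, and let $\rho$ be small. Starting from $a_0=b_0=1$, we construct numbers with
\[
\nm{Du}{B^+_{\rho^j}}\le a_j,\quad\nm{Du}{B^-_{\rho^j}}\le b_j,\quad\kappa b_j\le a_j\le b_j,\quad a_jb_j\le\rho^{j\beta/2},
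\]
where $\beta$ is the exponent in Lemma \ref{lem:dec}. Note that then $a_j\le\rho^{j\beta/4}$.

Given $a_j,b_j$, rescale $B_{\rho^j}$ to $B_1$ and form $U,V$ with $a=a_j$, $b=b_j$. Then $s,t\le1$, and Lemma \ref{lem:dec} gives $\xi,\zeta$ with $|\xi|+|\zeta|\le C$ and
\begin{equation}\label{flat}
\nm{DU-\xi}{B_r^+}+\nm{DV-\zeta}{B_r^+}\le C_0(r^\beta+r^{-n/p}k_0^\theta),\qquad r\le1/4.
\end{equation}

\emph{Case 1: $\min\{|\xi|,|\zeta|\}\le\rho^\beta$.} Put $\bar a=a_j(|\xi|+2C_0\rho^\beta)$, $\bar b=b_j(|\zeta|+2C_0\rho^\beta)$, and
\[
a_{j+1}=\max\{\bar a,\kappa\bar b\},\qquad b_{j+1}=\max\{\bar a,\bar b\}.
\]
If $k_0$ is small depending on $\rho$, the first three requirements hold. Since $a_j/b_j=s$ and $\kappa b_j/a_j=t^{1/(p-1)}$, \eqref{rel} gives
\[
a_{j+1}\le(2|\xi|+C\rho^\beta)a_j,\qquad b_{j+1}\le(2|\zeta|+C\rho^\beta)b_j.
\]
So $a_{j+1}b_{j+1}\le C\rho^\beta a_jb_j\le\rho^{\beta/2}a_jb_j$, once $\rho$ is fixed small enough.

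\emph{Case 2: $|\xi|,|\zeta|>\rho^\beta$.} We stop the construction. By \eqref{flat}, at a fixed small radius and for small $k_0$, the excess $X$ is small enough for Lemma \ref{lem:eps2} to be iterated indefinitely. This gives
\[
\inf_q\nm{Du-q}{B_r^+}\le Ca_j(r/\rho^j)^{\theta_0}\quad\text{for }r\le\rho^j.
\]

Whether or not the construction stops, we obtain $\inf_q\nm{Du-q}{B_r^+}\le Cr^\theta$ for all $r\le1$. This holds at every interface point. Together with (K1), it bounds $Du$ in $C^\theta$ up to the interface from above. The Dirichlet case of (K2) then gives the bound from below.

\emph{Step 2: A curved interface.} Rotate and flatten around an interface point. The equation becomes $\dv(\sigma\mathcal A(x,Du))=0$, with $|\mathcal A(x,\xi)-A(\xi)|\le C|x||\xi|^{p-1}$. We check the hypothesis of Lemma \ref{lem:iter}, with $r_0=0$, for
\[
Q(x)=\big(Du(x',|x_n|),Du(x',-|x_n|)\big).
\]
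Normalize $E(r)=1$. If $k\le r^{\theta_0/2}$, use Lemma \ref{lem:dec} with $s=1$, $t=k$, $\delta=Cr$. Otherwise, let $v$ solve the flat problem in $B_r$ with boundary values $u$. Then $\fint_{B_r}\sigma(A(Du)-A(Dv))\cdot D(u-v)\le Cr$, and \eqref{mono} with weight $\sigma$ gives
\[
\nm{Du-Dv}{B_r}\le Ck^{-1/p}r^{\theta_0}\le Cr^{\theta_0/2}.
\]
Step 1 applies to $v$. So Lemma \ref{lem:iter} holds at every interface point, and together with (K1) it gives the $C^\beta$ bound.

\emph{Step 3: The energy bound.} Testing with $\chi^p(u-\inf u)$, for a cutoff $\chi$, bounds $\int|Du|^p$ above the graph by $C(\osc u)^p$. Let $\bar u=u(x',2f(x')-x_n)$. Below the graph and near it, test with $\chi^p(u-\bar u)$, which vanishes on the graph. Away from the graph, use the usual Caccioppoli inequality.\qed

\section{Estimates in the narrow region}\label{sec:neck}

Let $G=\widetilde\Omega\cap B_1$ be the gap. Its thickness is $d=g_1-g_2\asymp\varepsilon+|x'|^2$. Put $\ts=\sigma/k$. Then $\ts=1$ in the inclusions, and
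\begin{equation}\label{tau}
\max\{\ts,\ts^{-1/(p-1)}\}=1/\tau\quad\text{in }G.
\end{equation}
Constants in this section depend only on $n,p,c_1,c_2$.

\subsection{A growth lemma}
The use of reflections in the next proof goes back to \cite{AF,AZ}.

\begin{lemma}\label{lem:growth}
Let $k\ge1$, $B=B_\rho(y)\Subset B_1$, $\lambda\in\bR$, and $M=\sup_B(u-\lambda)_+$. Then
\begin{equation}\label{growth}
u(y)\le\lambda+CM\big(\rho^{-n}|B\cap\{u>\lambda\}|\big)^{1/n}.
\end{equation}
Consequently, if $B_{2\rho}(y)\subset B_1$ and $c\in\bR$, then
\begin{equation}\label{sup}
\sup_{B_\rho(y)}|u-c|\le C\fint_{B_{2\rho}(y)}|u-c|,\qquad\osc_{B_\rho(y)}u\le C\rho\fint_{B_{2\rho}(y)}|Du|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\lambda+M|x-y|^2/\rho^2$ and $L=2M/\rho$. For $t\ge0$ let $f=(u-\psi-t)_+$ in $B$, extended by zero, and let $m=m(t)=|\{f>0\}|$. Since $\ts\le1$, testing with $f$ gives $\int_{\cD_i}|Df|^p\le CL^pm$.

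Let $f_i$ be the extension of $f|_{\cD_i}$ by even vertical reflection in the graph of $g_i$. Then $\int|Df_i|^p\le CL^pm$ and $|\{f_i>0\}|\le2m$. The function $\phi=(f-f_1-f_2)_+$ vanishes in both inclusions, and $D\phi=Du-D(\psi+f_1+f_2)$ where $\phi>0$. Testing with it gives $\int|D\phi|^p\le CL^pm$. Since $f\le f_1+f_2+\phi$, the Sobolev inequality yields
\[
I(t):=\int f\le CL\,m(t)^{1+1/n}.
\]
As $I'=-m$, the function $I$ vanishes for $t\ge CL\,m(0)^{1/n}$. This is \eqref{growth}.

Apply \eqref{growth} to $\pm(u-c)$ with $\lambda=\frac14\sup_B|u-c|$. By the inequalities of Chebyshev and Young, $|u-c|$ satisfies the hypothesis of (K5). This and Poincar\'e's inequality give \eqref{sup}.
\end{proof}

\subsection{Scales at which the gap is negligible}

\begin{lemma}\label{lem:thin}
Suppose that, after translation and scaling, $u$ is a solution in $B_2$, the gap has thickness at most $\omega\tau$ there, and $\int_{B_2}\ts|Du|^p\le1$. Then there is $v$ with $\|Dv\|_{C^\beta(B_{1/2})}\le C$ and $\|\ts^{1/p}Du-Dv\|_{L^p(B_{1/2})}\le C\omega^\theta$.
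\end{lemma}

\begin{proof}
We may assume that $\omega$ is small. Define $\delta\ge\omega$ by $\delta^{(n+1)p+1}=\omega$, and let $u_\delta$ be the mollification of $u$ at scale $\delta$. By \eqref{tau}, the averages of $\ts$ and $\ts^{-1/(p-1)}$ over balls of radius at least $\delta$ are bounded. On such balls, therefore, $\fint|Du|\le C(\fint\ts|Du|^p)^{1/p}$. We claim that, for $z\in B_{3/2}$,
\begin{equation}\label{moll}
\int_{B_\delta(z)}(1+\ts)|Du_\delta|^p+\delta^{-p}\ts|u-u_\delta|^p\le C\int_{B_{8\delta}(z)}\ts|Du|^p.
\end{equation}
The bound for $Du_\delta$ follows from the previous inequality. For $k\ge1$, the bound for $u-u_\delta$ follows from \eqref{sup}. For $k\le1$ we have $\ts\ge1$, and $\int\ts\,dx_n\le3\delta$ on vertical segments of length $2\delta$. The bound then follows from the one-dimensional Sobolev inequality on these segments and Poincar\'e's inequality.

Choose $\rho\in(1,3/2)$ such that $\int_{\{||x|-\rho|<10\delta\}}\ts|Du|^p\le C\delta$. Let $\chi$ be a cutoff between $B_{\rho-\delta}$ and $B_\rho$, and put $\hat u=u_\delta+\chi(u-u_\delta)$. By \eqref{moll}, $\int_{B_\rho}\ts|D\hat u-Du|^p\le C\delta$.

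Let $v$ be $p$-harmonic in $B_\rho$ with boundary values $u_\delta$. Then $\int|Dv|^p\le\int|Du_\delta|^p\le C$, so (K1) gives the $C^\beta$ bound. Since $\|Du_\delta\|_{C^1}\le C\delta^{-n-1}$, affine barriers give $|Dv|\le C\delta^{-n-1}$ in $B_\rho$. Thus $\omega\|Dv\|_\infty^p\le C\delta$, and $\int\ts|Dv|^p\le C$. Test both equations with $\phi=\hat u-v$. By H\"older's inequality and \eqref{tau},
\[
\int\ts(A(Du)-A(Dv))\cdot D\phi=\int_G(1-\ts)A(Dv)\cdot D\phi\le C\big(\omega\|Dv\|^p_\infty\big)^{1/p'}\le C\delta^{1/p'}.
\]
Replacing $\phi$ by $u-v$ on the left costs $C\delta^{1/p}$. By \eqref{mono}, $\int_{B_\rho}\ts|Du-Dv|^p\le C\omega^\theta$. Finally, $\int_{B_{1/2}}|\ts^{1/p}-1|^p|Dv|^p\le C\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Normalize $\osc_{B_{R/8}(x)}u=1$, and put
\[
h=\varepsilon+|x'|^2,\qquad y=(x',g_2(x')),\qquad l=h+|x-y|.
\]
For a small $c$, the ball $B_{cl}(x)$ lies in $B_{R/8}(x)$ and meets at most one of $\Gamma_\pm$. By Proposition \ref{prop:one},
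\begin{equation}\label{star}
|Du(x)|\le C\min\Big\{\nm{Du}{B_{cl}(x)},\ l^{-1}\osc_{B_{cl}(x)}u\Big\}.
\end{equation}
So we may assume that $l\le c_*R$, where the small constant $c_*$ is chosen last. Since $|x_n|\le Cl$, we then have $R\asymp\sqrt h+\tau$. Also $B_{R/16}(y)\subset B_{R/8}(x)$.

\emph{Step 1: Large scales.} Suppose that $\sqrt h\le\tau$, so that $R\asymp\tau$. Let $\mathcal E(r)=\nm{\ts^{1/p}Du}{B_r(y)}$. In $B_r(y)$ the gap has thickness at most $C(h+r^2)$. Hence $\fint_{B_{R/16}(y)}\ts\le C$, and the Caccioppoli inequality gives $\mathcal E(R/32)\le C/R$. Lemma \ref{lem:thin} applies in $B_r(y)$ with $\omega=C(h/(\tau r)+r/\tau)$. By Lemma \ref{lem:iter}, for each fixed $c'>0$,
\begin{equation}\label{large}
\mathcal E(r)\le C(c')/R\qquad\text{for }c'h/\tau\le r\le R/32.
\end{equation}

\emph{Step 2: The case $k\ge1$.} If $l\ge c_*R^2$, then \eqref{star} suffices. Otherwise $\sqrt h\le\tau$, and $r=l/\tau$ satisfies $\max\{l,h/\tau\}\le r\le R/128$. The average of $\ts^{-1/(p-1)}$ over $B_{4r}(y)$ is bounded. So \eqref{sup} and \eqref{large} give
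\[
\osc_{B_{2r}(y)}u\le Cr\mathcal E(4r)\le Cr/R.
\]
By \eqref{star}, $|Du(x)|\le Cr/(lR)\le CR^{-2}$.

\emph{Step 3: The case $k\le1$.} Now $\tau=k$. Let $d_0=d(x')\asymp h$, $r_0=C_2l$, and $r_1=c_3h/R$, where $C_2$ is large enough that $r_0\ge100(d_0+l)$, and $c_3$ is small. If $r_0>r_1$, then $c_3h\le C_2c_*R^2$, which forces $\sqrt h\le\tau$. Since $\ts\ge1$, we conclude by \eqref{large} with $r=r_0$ and \eqref{star}. So assume that $r_0\le r_1$.

We flatten and reflect as in \cite[Section 2]{DYZ}. Translate the horizontal variable by $-x'$. On each vertical line, map the gap affinely onto $(0,d_0)$ and translate the two remaining half-lines. Call the new variable $z$. For $r_0\le r\le8r_1$, on $\{|z'|\le r\}$ we have $|Dg_i|\le C\sqrt h$ and $|d-d_0|\le Cr\sqrt h$. So the Jacobian matrix differs from the identity by at most $Cr/\sqrt h$, which is small. The equation becomes
\[
\dv(\sigma\mathcal A(z,Du))=0,\qquad|\mathcal A(z,\xi)-A(\xi)|\le Crh^{-1/2}|\xi|^{p-1},
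\]
with $\sigma=1$ in $S=\{0<z_n<d_0\}$ and $\sigma=k$ elsewhere.

Let $U$ be the extension of $u|_S$ that is even and $2d_0$-periodic in $z_n$. For $z_n>0$ let $V_1=u(z',-z_n)$ and $V_2=u(z',d_0+z_n)$. On $\{z_n=0\}$ we have $V_i=U_i$, where $U_1=U$ and $U_2=U(\cdot+d_0e_n)$. We apply Lemma \ref{lem:iter} to
\[
Q(z)=(DU,DV_1,DV_2)(z',|z_n|).
\]

Fix $r\in[r_0,r_1]$ and put $N=r/d_0$. Rescale so that $B_r$ becomes $B_1$ and $E=1$. Then
\[
\int_{B_{1/2}}|Du|^p\le C,\qquad\int_{S\cap B_{1/2}}|Du|^p\le C/N.
\]
For $\phi\in W^{1,p}_0(B_{1/4})$, let $\hat\phi$ be the sum of its images under the group generated by the reflections in the two faces of $S$. At each point at most $CN$ terms are nonzero. Hence
\[
\|D\hat\phi\|_{L^p(S)}\le CN^{1/p'}\|D\phi\|_{L^p},\qquad\|\hat\phi\|_{W^{1,p}(\{|z_n|<1\})}\le CN\|D\phi\|_{L^p}.
\]
Test the equation with $\chi(z_n)\hat\phi$, where $\chi=1$ on $S$ and $\chi=0$ for $|z_n|\ge1/4$. This gives
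\[
\Big|\int A(DU)\cdot D\phi\Big|=\Big|\int_SA(Du)\cdot D\hat\phi\Big|\le C\Big(\frac r{\sqrt h}+kN\Big)\|D\phi\|_{L^p}\le C\frac r{r_1}\|D\phi\|_{L^p}.
\]
By \eqref{mono}, the $p$-harmonic replacement $v$ of $U$ in $B_{1/4}$ satisfies $\|DU-Dv\|_{L^p}\le C(r/r_1)^{\theta_0}$. Lemma \ref{lem:DN}(D) now applies to $V_1$ in $B_{1/16}^+$, with $g=v$ and remainder $U-v$. It applies to $V_2$ with the translates of these functions. This verifies the hypothesis of Lemma \ref{lem:iter}. Returning to the original scale and using \eqref{star}, we get
\[
|Du(x)|\le CE(r_0)\le CE(r_1).
\]

It remains to show that $E(r_1)\le C/R$. If $\sqrt h\le k$, then $d_0/r_1\asymp k$, so $E(r_1)\le C\mathcal E(4r_1)\le C/R$ by \eqref{large}. If $\sqrt h>k$, then $r_1\asymp R\asymp\sqrt h$, and the Caccioppoli inequality gives
\[
\int_{B_{R/32}(y)}\sigma|Du|^p\le CR^{-p}(hR^{n-1}+kR^n)\le Cd_0R^{n-1-p}.
\]
Thus $\nm{DU}{B_{4r_1}}\le C/R$. Testing the equation for $V_i$ with $\chi^p(V_i-U_i)$, where $\chi$ is a cutoff in $B_{2r_1}$, gives the same bound for $DV_i$ in $B^+_{r_1}$.\qed

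\section{Blow-up rates}\label{sec:rates}

From now on,
\[
R_0=(\varepsilon+\tau^2)^{1/2},\qquad\alpha=2-\frac{n-1}{p-1},\qquad\mathcal R_\rho=\{\rho/2<|x|<2\rho\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Take $\chi\in C_c^\infty(\Omega)$, $\chi\ge0$, equal to $1$ on $B_1\cup\cD_1\cup\cD_2$, with $D\chi$ supported at distance at least $c_0/3$ from the inclusions and from $\partial\Omega$. On that support $|Du|\le C$. Testing with $\chi\min\{(u-a)_+,b-a\}$ gives
\begin{equation}\label{current}
\int_{\{a<u<b\}}\chi\sigma|Du|^p\le C(b-a)\qquad\text{for all }a<b.
\end{equation}

Let $m(\rho)=\osc_{B_\rho}u=\osc_{\partial B_\rho}u$, and let $R_0\le\rho\le1/2$. By \eqref{sup} and Poincar\'e's inequality, $m(\rho)\le C\rho\fint_{\mathcal R_\rho}|Du|$. Also $\int_{\mathcal R_\rho}\sigma^{-1/(p-1)}\le C(\tau\rho^n+\rho^{n+1})\le C\rho^{n+1}$. By H\"older's inequality and \eqref{current},
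\begin{equation}\label{rec}
m(\rho)^p\le C\rho^{\alpha(p-1)}\int_{\mathcal R_\rho}\sigma|Du|^p\le C\rho^{\alpha(p-1)}m(2\rho).
\end{equation}
By Theorem \ref{thm:local}, it suffices to show that $m(\rho)\le C\rho^2\Theta_{n,p}(\rho^2)$ in this range of $\rho$.

If $\alpha<0$, this follows from $m\le1$. If $\alpha>0$, then \eqref{rec} says that $F(\rho)=\rho^{-\alpha}m(\rho)$ satisfies $F(\rho)^p\le CF(2\rho)$. Since $p>1$, $F$ is bounded.

If $\alpha=0$, let $m_j=m(2^{-j})$ and $S_i=\sum_{j\ge i,\ 2^{-j}\ge R_0}m_j^p$. The first inequality in \eqref{rec} and \eqref{current} give
\[
S_i\le m_i^p+C\int_{B_{2^{-i}}}\sigma|Du|^p\le Cm_i.
\]
Hence $S_i-S_{i+1}\ge S_i^p/C$, and so $S_i\le Ci^{-1/(p-1)}$. By monotonicity, $jm_j^p\le2S_{\lceil j/2\rceil}$ when $2^{-j}\ge R_0$. Thus $m_j\le Cj^{-1/(p-1)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ins}]
(i) We use the classical planar duality; see \cite{AL}. Define $u^*$ by $Du^*=(\sigma A(Du))^\perp$. Then $u^*$ solves \eqref{eq} with exponent $p'$ and conductivity $\sigma^{1-p'}$. Its inclusions have conductivity $k^*=k^{-1/(p-1)}\ge1$, and $(k^*)^{-1/(p'-1)}=k$.

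Let $\Omega'\Subset\Omega$ be smooth and simply connected, and contain all points of $\Omega$ at distance at least $c_0/2$ from $\partial\Omega$. On $\partial\Omega'$ we have $|Du^*|\le C$, so $\osc_{\Omega'}u^*\le C$ by the maximum principle. Apply Theorem \ref{thm:cond} to $u^*$ in $\Omega'$, and note that $|Du|^{p-1}=|Du^*|$ in $\widetilde\Omega$.

(ii) By Theorem \ref{thm:local} and iteration, it suffices to find $K$ such that
\[
\osc_{B_\rho}u\le(1-1/K)\osc_{B_{4\rho}}u\qquad\text{for }KR_0\le\rho\le1/K.
\]
Suppose there is no such $K$. Rescaling by $\rho=\rho_j$ and normalizing, we get solutions $u_j:B_4\to[0,1]$ with $\osc_{\partial B_1}u_j\to1$, where $\rho_j\to0$, $k_j=o(\rho_j)$, and $\varepsilon_j=o(\rho_j^2)$. By Theorem \ref{thm:local} they are uniformly Lipschitz in $\mathcal R_1$. A subsequence converges uniformly to a function $v$ that is $p$-harmonic in both halves of $\mathcal R_1$. Put $v_0(x')=v(x',0)$.

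The rescaled gaps $G_j$ have thickness $\rho_ja_j(x')$, and we may assume that $a_j\to a\asymp1$ uniformly on $\{1/4\le|x'|\le2\}$. For uniformly Lipschitz $\phi_j$ with compact support in $\mathcal R_1$, the equation gives
\begin{equation}\label{lim}
\rho_j^{-1}\int_{G_j}A(Du_j)\cdot D\phi_j=O(k_j/\rho_j)\to0.
\end{equation}
Take $\phi_j=\chi(u_j-v_0)$, with a cutoff $\chi\ge0$ supported in $\mathcal R_1\cap\{|x'|>1/2\}$. It follows that $\rho_j^{-1}\int_{G_j}\chi A(Du_j)\cdot D(u_j-v_0)\to0$. The same holds with $A(Dv_0)$ in place of $A(Du_j)$. Indeed, $G_j$ is foliated by graphs of slope $O(\rho_j)$, and on each of them $D'u_j\to D'v_0$ weakly. By \eqref{mono}, $\rho_j^{-1}\int_{G_j}\chi|Du_j-Dv_0|^p\to0$.

Now \eqref{lim} shows that $\dv_{x'}(a|D'v_0|^{p-2}D'v_0)=0$ in $\{1/2<|x'|<2\}$. This set is connected because $n\ge3$. The function $v$ takes both values $0$ and $1$ on $\partial B_1$. The strong maximum principles for $v$ and $v_0$ then give both $v_0\equiv0$ and $v_0\equiv1$, a contradiction.
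\end{proof}

\section{An example}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (ii) follows from part (i) with exponent $p'$ and conductivity $k^{-1/(p-1)}$, by the duality above. The conjugate function has bounded oscillation because its gradient is bounded on $\partial B_5$. We prove (i).

The solution is odd in $x_n$, and $0\le u\le5$ for $x_n\ge0$. Let $R_1=KR_0$, with $K\ge2$ to be chosen and $R_1$ small. Put
\[
L=\|Du\|_{L^\infty(\widetilde\Omega\cap B_{R_1})},\quad M=LR_1^2,\quad m(\rho)=\sup_{B_\rho}u,\quad i(\rho)=\min_{\overline{\cD}_1\cap\partial B_\rho}u.
\]
We show that if $L$ is too small, then $\cD_1$ has nearly zero potential and almost no current crosses the neck.

Let $\gamma=0$ if $\alpha\le0$, and fix $\gamma\in((\alpha-1)_+,\alpha)$ if $\alpha>0$. Let $\lambda(t)$ be $1$, $(1+\log t)^{1/(p-1)}$, or $t^{-\alpha}$, according as $\alpha>0$, $\alpha=0$, or $\alpha<0$. Define
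\begin{gather*}
w(\rho)=M(\rho/R_1)^\gamma+\rho^2,\qquad X=1+\sup_{R_1\le\rho\le1}\frac{m(\rho)}{w(\rho)},\\
N(\rho)=MR_1^{-\alpha}\lambda(\rho/R_1)+\rho^{2-\alpha},\qquad e(\rho)=\tau\rho^{\alpha-1}XN(\rho).
\end{gather*}
In Steps 1--3, $R_1\le\rho\le1/8$, and the constants do not depend on $K$.

\emph{Step 1: The current through $\Gamma_+$.} Let $g$ be the trace of $|Du|$ on $\Gamma_+$ from the gap. We have $g\le L$ for $|x|\le R_1$. By Theorem \ref{thm:local}, $g\le CX|x|^{-2}w(|x|)$ for $R_1\le|x|<1/2$. Since $s^{n-1}(s^{-2}w(s))^{p-1}=(s^{-\alpha}w(s))^{p-1}$, summing over dyadic annuli gives
\begin{equation}\label{flux}
\int_{\Gamma_+\cap B_\rho}g^{p-1}+\rho^{n-1}\sup_{\rho/4<|x|<4\rho}g^{p-1}\le C\big(XN(\rho)\big)^{p-1}.
\end{equation}

In $\cD_1$, the function $u$ is $p$-harmonic, with conormal data bounded by $(\tau g)^{p-1}$. After flattening and even reflection, such data become a right-hand side $\dv F$ with $|F|\le C\sup(\tau g)^{p-1}$. By \cite{S} and \eqref{flux}, two estimates hold on balls of radius comparable to $\rho$ in $\overline\cD_1\cap\{\rho/4<|x|<4\rho\}$, each with an additive error $Ce(\rho)$. One is the Harnack inequality for $u$. The other is the bound of $\sup(b-u)_+$ by an $L^q$ mean, for any $b\in\bR$ and any fixed $q>0$.

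\emph{Step 2: Growth of the minimum.} We argue as in the proof of the Wolff potential estimate in \cite{TW}. For $t>0$, the function $f=\min\{(i(\rho)-u)_+,t\}$ vanishes on $\cD_1\cap\partial B_\rho$. Testing with it in $\cD_1\cap B_\rho$ and using \eqref{flux}, we get $\int|Df|^p\le Ct(\tau XN(\rho))^{p-1}$. By Poincar\'e's inequality and $(\alpha-1)(p-1)=p-n$,
\[
\rho^{-n}\big|\cD_1\cap B_\rho\cap\{i(\rho)-u>t\}\big|\le C(e(\rho)/t)^{p-1}.
\]
So the $L^{(p-1)/2}$ mean of $(i(\rho)-u)_+$ is at most $Ce(\rho)$. By Step 1,
\[
i(\rho)\le i(\rho/2)+Ce(\rho).
\]
Since $u=0$ on $\{x_n=0\}$, integrating along a vertical segment in the gap gives $i(s)\le CM$ for $R_1/2\le s\le R_1$. Moreover,
\[
e(s)=X\Big[\frac\tau{R_1}M(s/R_1)^{\alpha-1}\lambda(s/R_1)+\tau s\Big],\qquad\frac\tau{R_1}\le\frac1K.
\]
Sum over $s=2^{-j}\rho\ge R_1$. By the choice of $\gamma$,
\begin{equation}\label{inf}
i(\rho)+e(\rho)\le CM+CK^{-1}Xw(\rho).
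\end{equation}

\emph{Step 3: A bound for $X$.} By the Harnack inequality, $u\le C(i(\rho)+e(\rho))$ in $\cD_1\cap\mathcal R_\rho$. In $\cD_2$ we have $u\le0$, and the gap has density at most $C\rho$ in $\mathcal R_\rho$. Apply \eqref{growth} in $B_{\rho/2}(y)$ for each $y\in\partial B_\rho$. With the maximum principle and \eqref{inf}, this gives
\[
m(\rho)\le C(i(\rho)+e(\rho))+C\rho^{1/n}m(2\rho)\le C\big(1+(K^{-1}+\rho^{1/n})X\big)w(\rho).
\]
Fix $K$ large and $\rho_0\le1/8$ small, so that $C(K^{-1}+\rho_0^{1/n})\le1/2$. For $\rho\ge\rho_0$ we have $m/w\le5\rho_0^{-2}$. Therefore $X\le C$.

\emph{Step 4: Conclusion.} Suppose that (i) fails. Then along a sequence $R_0\to0$ and $L/\Theta_{n,p}(R_0^2)\to0$. In all three cases,
\[
MR_1^{-\gamma}\le MR_1^{-\alpha}\lambda(1/R_1)\le CL/\Theta_{n,p}(R_0^2)\to0.
\]
By Step 3 and \eqref{flux}, for every fixed small $\rho$,
\begin{equation}\label{end}
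\limsup m(\rho)\le C\rho^2,\qquad\limsup\int_{\Gamma_+\cap B_\rho}g^{p-1}\le C\rho^{n-1}.
\end{equation}
By \eqref{current}, $\int_{\cD_1}|Du|^p\le C/k\to0$. So along a subsequence $u$ tends to a constant in $\cD_1$, and this constant is zero by \eqref{end}.

Let $\cD$ be the unit ball centered at $e_n$. By Proposition \ref{prop:one} and \cite{L}, along a further subsequence $u|_{\widetilde\Omega}$ converges in $C^1$ up to the boundary, away from the origin. In $B_5^+\setminus\overline\cD$ the limit $u_0$ is nonnegative and $p$-harmonic. It vanishes on $\partial\cD\setminus\{0\}$ and equals $x_n$ on $\partial B_5$. By the strong maximum principle and Hopf's lemma \cite{V}, its normal derivative on $\partial\cD\setminus\{0\}$ is nonzero and of one sign. On the other hand, the total current of $u$ through $\partial\cD_1$ is zero. Hence \eqref{end} gives
\[
\int_{\partial\cD\setminus B_\rho}|Du_0|^{p-1}\le C\rho^{n-1}.
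\]
Letting $\rho\to0$, we reach a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, \emph{A transmission problem in the calculus of variations}, Calc. Var. Partial Differential Equations 2 (1994).
\bibitem{AZ} Yu. A. Alkhutov and V. V. Zhikov, \emph{A class of degenerate elliptic equations}, J. Math. Sci. 120 (2004).
\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee, and M. Lim, \emph{Optimal estimates for the electric field in two dimensions}, J. Math. Pures Appl. 88 (2007).
\bibitem{AKL} H. Ammari, H. Kang, and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. 332 (2005).
\bibitem{AS} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{AL} G. Aronsson and P. Lindqvist, \emph{On $p$-harmonic functions in the plane and their stream functions}, J. Differential Equations 74 (1988).
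\bibitem{BASL} I. Babu\v ska, B. Andersson, P. Smith, and K. Levin, \emph{Damage analysis of fiber composites. I}, Comput. Methods Appl. Mech. Engrg. 172 (1999).
\bibitem{BLY} E. Bao, Y. Y. Li, and B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. 193 (2009).
\bibitem{BV} E. Bonnetier and M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. 31 (2000).
\bibitem{CKV} M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, \emph{Smoothness of linear laminates}, Arch. Ration. Mech. Anal. 96 (1986).
\bibitem{CS} G. Ciraolo and A. Sciammetta, \emph{Stress concentration for closely located inclusions in nonlinear perfect conductivity problems}, J. Differential Equations 266 (2019).
\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).
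\bibitem{DL} H. Dong and H. Li, \emph{Optimal estimates for the conductivity problem by Green's function method}, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem{DLY} H. Dong, Y. Y. Li, and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc. 27 (2025).
\bibitem{DLY2} H. Dong, Y. Y. Li, and Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, arXiv:2203.10081.
\bibitem{DX} H. Dong and L. Xu, \emph{Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions}, arXiv:2601.09435.
\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.
\bibitem{DYZ} H. Dong, Z. Yang, and H. Zhu, \emph{The insulated conductivity problem with $p$-Laplacian}, arXiv:2304.08472.
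\bibitem{DYZ2} H. Dong, Z. Yang, and H. Zhu, \emph{Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian}, Math. Ann. 390 (2024).
\bibitem{E} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Ration. Mech. Anal. 95 (1986).
\bibitem{G} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{GN} Y. Gorb and A. Novikov, \emph{Blow-up of solutions to a $p$-Laplace equation}, Multiscale Model. Simul. 10 (2012).
\bibitem{K} Y. Kim, \emph{Gradient estimates for elliptic equations with measurable nonlinearities}, J. Math. Pures Appl. 114 (2018).
\bibitem{KS} Y. Kim and P. Shin, \emph{Gradient type estimates for linear elliptic systems from composite materials}, J. Korean Math. Soc. 60 (2023).
\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003).
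\bibitem{LV} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000).
\bibitem{L} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).
\bibitem{S} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964).
\bibitem{TW} N. Trudinger and X.-J. Wang, \emph{On the weak continuity of elliptic operators and applications to potential theory}, Amer. J. Math. 124 (2002).
\bibitem{V} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984).
\end{thebibliography}

\end{document}
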